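\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dom}{\mathcal{O}}
\newcommand{\En}{\mathcal{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[Stochastic SKT models in any dimension]{Stochastic
Shigesada--Kawasaki--Teramoto models with or without self-diffusion
in any space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global nonnegative martingale solutions to the stochastic
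Shigesada--Kawasaki--Teramoto system are constructed in every space dimension.
Without self-diffusion, this was known only in dimensions one and two.
The noise coefficient may be any Lipschitz continuous, possibly nonlocal, map
on $L^2$ that vanishes where the density vanishes. If all linear diffusion
coefficients are positive, Lipschitz continuity can be relaxed to continuity and
linear growth. The detailed-balance condition is weakened as well.
The proof combines a Markov chain approximation, a stochastic duality estimate,
and a shifted entropy. Its main step, the strong $L^2$ convergence of the
approximations, relies on an obstacle problem.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

In the model of Shigesada, Kawasaki, and Teramoto (SKT) \cite{SKT79},
individuals move faster in crowded places, which may drive competing species
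apart. For $n$ species in a random environment, the densities
$u=(u_1,\ldots,u_n)$ solve
\begin{equation}\label{1.eq}
  \mathrm{d}u_i-\diver\bigg(\sum_{j=1}^nA_{ij}(u)\na u_j\bigg)\dd t
  =\sum_{k=1}^\infty\sigma_i^k(u)\dd W^k\quad\mbox{in }\dom,\ t>0,
\end{equation}
in a bounded domain $\dom\subset\R^d$ with outer normal $\nu$, subject to
\begin{equation}\label{1.bic}
  u_i(0)=u_i^0\quad\mbox{in }\dom,\qquad
  \sum_{j=1}^nA_{ij}(u)\na u_j\cdot\nu=0\quad\mbox{on }\pa\dom .
\end{equation}
Here $W^k$ are independent Brownian motions, and
\begin{equation}\label{1.SKT}
  A_{ij}=\frac{\pa F_i}{\pa u_j},\qquad F_i(u)=u_ip_i(u),\qquad
  p_i(u)=a_{i0}+\sum_{j=1}^na_{ij}u_j .
\end{equation}
The nonnegative numbers $a_{i0}$, $a_{ii}$, and $a_{ij}$ ($i\neq j$) measure
linear diffusion, self-diffusion, and cross-diffusion. The drift in
\eqref{1.eq} equals $\Delta F_i(u)$.

The closest earlier work is that of Braukhoff, Huber, and J\"ungel \cite{BHJ}.
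They assume detailed balance, $\pi_ia_{ij}=\pi_ja_{ji}$ for some $\pi_i>0$,
Lipschitz continuity of $\sigma$ on $L^2(\dom)$, and two inequalities linking
$\sigma$ to the Boltzmann entropy. They obtain global martingale solutions in
any dimension if all $a_{ii}$ are positive. Without self-diffusion, they need
$d\le2$ and, for $d=2$, sublinear growth of $\sigma$, and the equation is
solved in a very weak sense. The case $d=3$ is left open at the end of
\cite[Section 6]{BHJ}. The purpose of this paper is to remove these
restrictions.

Two obstacles arise. First, without self-diffusion the entropy controls only
$\na\sqrt{u_i}$ and $\na\sqrt{u_iu_j}$. For $d\ge3$, the Gagliardo--Nirenberg
inequality then gives no bound in $L^2$ of space and time, which is where the
noise has to be evaluated. We obtain this bound by duality, that is, by an
estimate in a negative Sobolev norm, which controls $\iint u_iF_i(u)$. To have
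both estimates for the same approximation, we replace $\Delta$ by the generator
of a finite symmetric Markov chain. If all $a_{i0}$ are positive, we moreover
evaluate the entropy at $u+\delta$ for a fixed small $\delta>0$. Its Hessian is
then bounded, and the It\^o correction is controlled by the duality estimate.

The second obstacle is more serious. A bound in $L^2$ does not prevent $u_i^2$
from concentrating, whereas $\sigma(u)$ may depend, for instance, on the $L^2$
norm of $u$. We need strong convergence at exactly the exponent given by
duality. To prove it, we use an obstacle problem to split a smoothed version of
$u_i$ into two nonnegative parts. The first part has a bounded potential and
therefore satisfies a trace inequality, which we combine with the entropy bounds
on the gradients. The second part contributes little to $\iint u_iF_i(u)$, as
It\^o's formula for the distance to the constraint set shows. It follows that
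$\iint u_iF_i(u)$ has no defect in the limit.

Our result can be summarized as follows; see Section \ref{sec.main} for the
precise version.

\begin{theorem}[Informal statement]
Let $d\ge1$ and $a_{i0}+a_{ii}>0$ for all $i$, and let detailed balance or one
of the alternative conditions in Assumption {\rm(A3)} hold. Let $\sigma$ be
Lipschitz continuous on $L^2(\dom)$ with $\sigma_i(u)=0$ on $\{u_i=0\}$. Then
\eqref{1.eq}--\eqref{1.SKT} possesses a global nonnegative martingale solution
in the usual weak formulation. If all $a_{i0}$ are positive, Lipschitz
continuity may be replaced by continuity and linear growth.
\end{theorem}

This contains both existence theorems of \cite{BHJ}. When all $a_{i0}$ are
positive, it covers noise of the form $u_i^\alpha$ for every $0<\alpha\le1$.
We do not prove existence for arbitrary coefficients $a_{ij}\ge0$; as far as we
know, that problem is open even for $\sigma=0$. Uniqueness is not addressed.

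We briefly review related work and the origin of our tools. Deterministic weak
solutions were constructed for two species in \cite{ChJu04,ChJu06} and for $n$
species, under detailed balance or weak cross-diffusion, in \cite{CDJ18}.
Further coefficient conditions are due to Chen, J\"ungel, and Wang \cite{CJW}
(for $d\le3$) and Du and Huang \cite{DuHu} (for $n=3$). In the stochastic case,
local solutions were found in \cite{KuNe20}, quadratic rates $p_i$ were treated
in \cite{DJZ19}, and fluctuation noise in \cite{Hub}. A Wong--Zakai approach,
including the case without self-diffusion, was proposed in the preprint
\cite{DHJ}, which precedes \cite{BHJ}.

The duality method goes back to Pierre and Schmitt \cite{PiSc97} and was applied
to cross-diffusion in \cite{DLM14,LeMo17,CJW}. Stochastic variants appear in
\cite{BMM} for random walks and in \cite{LeVo} for reaction--diffusion systems
with small noise. Moussa \cite{Mou20} derived strong compactness from duality
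for bounded rates $p_i$. That a lattice Laplacian preserves the entropy
structure was exploited in \cite{DDD19}, and shifted entropies occur in
\cite{CJW,LeVo}. Lemmas \ref{lem.obst} and \ref{lem.trace} are
finite-dimensional forms of the Lewy--Stampacchia inequality \cite{LeSt70} and
of a classical trace inequality (see \cite{Maz11}). Their use to exclude
concentration in the duality estimate appears to be new.

Section \ref{sec.main} contains the assumptions and results. The discrete
operators are set up in Section \ref{sec.op} and the approximate solutions in
Section \ref{sec.approx}. The existence theorem is proved in Section
\ref{sec.proof}, and admissible noise terms are discussed in Section
\ref{sec.noise}. Two technical proofs are postponed to Appendix \ref{sec.app}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Notation and main result}\label{sec.main}

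\subsection{Notation and stochastic framework}

We write $(\cdot,\cdot)$ for the scalar product of $L^2(\dom)$ and $\|\cdot\|_p$
for the norm of $L^p(\dom)$. For vector-valued functions,
$\|u\|_p^p=\sum_i\|u_i\|_p^p$. The cone of componentwise nonnegative functions
in $L^2(\dom;\R^n)$ is denoted by $L^2_+$, and $r^+=\max\{r,0\}$. A number is
called \emph{dyadic} if it equals $2^{-j}$ for some integer $j\ge1$.

Filtrations satisfy the usual conditions. We regard $W=(W^k)_{k\in\N}$ as a
cylindrical Wiener process on $\ell^2$, with continuous paths in a fixed larger
Hilbert space $U_0$. Hilbert--Schmidt operators from $\ell^2$ to $L^2(\dom)$ are
identified with elements of $L^2(\dom;\ell^2)$, and
$|\sigma_i|^2=\sum_k(\sigma_i^k)^2$. The noise of \cite{BHJ}, which involves $n$
cylindrical processes, takes this form after relabeling.

Let $\Delta$ be the Neumann Laplacian, defined by its quadratic form on
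$H^1(\dom)$, and $S_t=e^{t\Delta}$. On a bounded Lipschitz domain, $S_t$ is
symmetric, preserves positivity and constants, and is a strongly continuous
contraction semigroup on $L^1(\dom)$. For $t>0$, it maps $L^1(\dom)$ boundedly
into $L^\infty(\dom)\cap H^1(\dom)$; see \cite[Chapters 1 and 2]{Dav89}. Hence
$-\Delta$ has an orthonormal basis of bounded eigenfunctions $\eta_l$, with
eigenvalues $0\le\lambda_l\uparrow\infty$. A function $f\in L^1(\dom)$ is
determined by the numbers $(f,\eta_l)$, since they determine $S_tf$.

\subsection{Assumptions}

Set $a_*=\min_ia_{i0}$.

\begin{itemize}
\item[(A1)] Domain: $\dom\subset\R^d$, $d\ge1$, is a bounded Lipschitz domain,
$T>0$ is arbitrary, and $Q_T=\dom\times(0,T)$.

\item[(A2)] Initial datum: $u^0$ is a random variable with values in $L^2_+$.

\item[(A3)] Coefficients: $a_{i0},a_{ij}\ge0$ and $a_{i0}+a_{ii}>0$ for all
$i,j$. There are $\pi_1,\ldots,\pi_n>0$ such that one of the following
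alternatives, fixed from now on, holds.
\begin{itemize}
\item[(a)] For some $\kappa>0$ and all $v\in(0,\infty)^n$, $\xi\in\R^n$,
$$
  \mathcal{Q}(v,\xi):=\sum_{i,j=1}^n\pi_ia_{ij}\frac{\xi_i}{v_i}
  (v_j\xi_i+v_i\xi_j)\ge\kappa\sum_{i=1}^na_{ii}\xi_i^2 .
$$
\item[(b)] $8\pi_ia_{ii}>\sum_{j\neq i}\pi_ja_{ji}$ for all $i$.
\end{itemize}

\item[(A4)] Noise: The maps $\sigma_i:L^2_+\to L^2(\dom;\ell^2)$ are continuous,
$\|\sigma(u)\|_2\le C(1+\|u\|_2)$, and $\sigma_i(u)=0$ a.e.\ on $\{u_i=0\}$.

\item[(A5)] Degenerate case: If $a_*=0$, then, with $\beta=1$ in case (a) and
$\beta=2$ in case (b),
$$
  \sum_{i=1}^n\int_{\{u_i>0\}}\frac{|\sigma_i(u)|^2}{u_i^\beta}\dd x
  \le C(1+\|u\|_2^2)\quad\mbox{for all }u\in L^2_+ .
$$
\end{itemize}

\begin{remark}[Discussion of the assumptions]\rm
No moments of $u^0$ are required, and species with and without self-diffusion
may be mixed. Detailed balance implies (A3a), because then
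$$
  \mathcal{Q}(v,\xi)=2\sum_i\pi_ia_{ii}\xi_i^2
  +\sum_{i<j}\pi_ia_{ij}\frac{(v_j\xi_i+v_i\xi_j)^2}{v_iv_j}.
$$
The weak cross-diffusion condition
$4a_{ii}>\sum_j(\sqrt{a_{ij}}-\sqrt{a_{ji}})^2$ of \cite{CDJ18} also implies
(A3a), with $\pi_i=1$, since the pair $\{i,j\}$ contributes at least
$-(\sqrt{a_{ij}}-\sqrt{a_{ji}})^2|\xi_i\xi_j|$ to $\mathcal{Q}$. So does the
strict triangle condition, by \cite[Lemma 8]{DuHu}. Alternative (A3b) is the
condition of \cite{CJW}.

The vanishing condition in (A4) cannot simply be dropped: if $\sigma_1^1=1$ and
all other coefficients are zero, the mass of $u_1$ is a Brownian motion and
becomes negative with positive probability. Assumption (A5) is void if $a_*>0$,
and it holds automatically for Lipschitz noise (Lemma \ref{lem.noise}).
\end{remark}

\subsection{Main results}

Fix an integer $m>d/2+1$, so that $H^m(\dom)\hookrightarrow W^{1,\infty}(\dom)$.

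\begin{definition}[Martingale solution]\label{def.sol}
A martingale solution to \eqref{1.eq}--\eqref{1.SKT} consists of a filtered
probability space, a cylindrical Wiener process $W$ on it, and an adapted
process $u$ with continuous paths in $(H^m(\dom)')^n$, such that $u(0)$ has the
law of $u^0$ and the following holds almost surely. For every $i$, we have
$u_i\ge0$, $u_i\in L^2(Q_T)$, and $u_i,F_i(u)\in L^1(0,T;W^{1,1}(\dom))$, and
for all $t\in[0,T]$ and $\phi\in H^m(\dom)$,
\begin{align}\label{2.weak}
  \langle u_i(t),\phi\rangle&=(u_i(0),\phi)
  -\int_0^t\int_\dom\bigg(\sum_{j=1}^nA_{ij}(u)\na u_j\bigg)\cdot\na\phi
  \dd x\dd s\\
  &\quad+\bigg(\sum_{k=1}^\infty\int_0^t\sigma_i^k(u)\dd W^k,\phi\bigg).\nonumber
\end{align}
\end{definition}

The flux in \eqref{2.weak} is integrable. Indeed, it equals $\na F_i(u)$ a.e.,
by the chain rule along the lines on which $u$ and $F_i(u)$ are absolutely
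continuous.

\begin{theorem}[Existence in any dimension]\label{thm.main}
Under Assumptions {\rm(A1)--(A5)}, problem \eqref{1.eq}--\eqref{1.SKT} has a
martingale solution. Almost surely, it satisfies
\begin{gather*}
  u_i\in L^\infty(0,T;L^1(\dom))\cap L^2(0,T;W^{1,1}(\dom)),\\
  \sqrt{1+u_i}\in L^2(0,T;H^1(\dom)),\qquad u_iF_i(u)\in L^1(Q_T).
\end{gather*}
In case {\rm(A3a)}, also $u_i\in L^2(0,T;H^1(\dom))$ for every $i$ with
$a_{ii}>0$.
\end{theorem}

\begin{corollary}[Lipschitz noise]\label{cor.lip}
Let {\rm(A1)--(A3)} hold, and let $\sigma_i:L^2_+\to L^2(\dom;\ell^2)$ be
Lipschitz continuous with $\sigma_i(u)=0$ a.e.\ on $\{u_i=0\}$. Then the
conclusion of Theorem \ref{thm.main} holds. This is the case, for every
$d\ge1$, under Assumptions {\rm(A1)--(A5)} of \cite{BHJ}, provided that
$a_{i0}+a_{ii}>0$ for all $i$.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

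\section{Operator setup}\label{sec.op}

\subsection{The discrete Laplacian}

For a finite partition of $\dom$ into cells of positive measure, let $P$ be the
operator that averages over each cell and $X$ its range. The next lemma is
proved in Appendix \ref{sec.app}.

\begin{lemma}\label{lem.part}
For every dyadic $\eps$, the partition can be chosen such that
\begin{align}
  \|\psi-P\psi\|_2+\|S_\eps(\psi-P\psi)\|_\infty&\le\eps^2\|\psi\|_{H^1}
  &&\mbox{for }\psi\in H^1(\dom),\label{3.P}\\
  \|(PS_\eps P)^{t/\eps}-PS_tP\|_{L^1\to L^\infty}&\le\eps
  &&\mbox{for }t\in\eps\N,\ 0<t\le1.\label{3.KS}
\end{align}
\end{lemma}

We fix such partitions and suppress their dependence on $\eps$. By \eqref{3.P}
and density, $P\to I$ strongly in $L^1(\dom)$ and $L^2(\dom)$ as $\eps\to0$.
On $X$, define
$$
  K=PS_\eps P,\qquad L=\frac{K-I}{\eps},\qquad
  K_t=K^{t/\eps}\quad(t=0,\eps,2\eps,\ldots).
$$
The operator $K$ has a symmetric nonnegative kernel $K(x,y)$, it satisfies
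$K1=1$, and its spectrum lies in $[0,1]$. In particular, it is a contraction in
every $L^p$ norm. By \eqref{3.KS},
\begin{equation}\label{3.ultra}
  \|K_tf\|_\infty\le C_\tau\|f\|_1\quad\mbox{for dyadic }\tau\ge\eps
  \mbox{ and }t\ge\tau .
\end{equation}
Since $\eps LP\eta_l=(e^{-\eps\lambda_l}-1)P\eta_l+PS_\eps(P\eta_l-\eta_l)$,
estimate \eqref{3.P} yields
\begin{equation}\label{3.cons}
  \|LP\eta_l+\lambda_lP\eta_l\|_\infty\to0\quad\mbox{as }\eps\to0 .
\end{equation}
For $f,g\in X$, we have
\begin{gather}
  -(f,Lg)=\frac1{2\eps}\int_\dom\int_\dom K(x,y)(f(x)-f(y))(g(x)-g(y))
  \dd x\dd y,\label{3.form}\\
  \En(g):=-(g,Lg)=\sum_l\frac{1-e^{-\eps\lambda_l}}{\eps}(g,\eta_l)^2 .
  \label{3.spec}
\end{gather}
The last series is the square of a seminorm on $L^2(\dom)$, bounded by both
$\|\na g\|_2$ and $\eps^{-1/2}\|g\|_2$. Writing $P\psi=\psi+(P\psi-\psi)$, we
find that
\begin{equation}\label{3.EP}
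  \En(P\psi)\le4\|\psi\|_{H^1}^2 .
\end{equation}

For dyadic $\tau\ge\eps$, we use the truncated potential operator
$B_\tau=\eps\sum_{0\le j<\tau/\eps}K^j$. As a quadratic form, it is
nondecreasing in $\tau$, and
\begin{equation}\label{3.B}
  -LB_\tau=I-K_\tau,\qquad(\tau^{-1}I-L)^{-1}\le B_\tau\le\tau I .
\end{equation}
The lower bound holds because $(1-\eps\lambda)^{\tau/\eps}\le(1+\tau\lambda)^{-1}$
for every eigenvalue $\lambda\in[0,1/\eps]$ of $-L$.

\subsection{An obstacle problem}\label{sec.obst}

Let $\Lambda,b>0$ and $G=(\Lambda I-L)^{-1}$. The Neumann series gives
\begin{equation}\label{3.G}
  \Lambda G=\sum_{j=0}^\infty\omega_jK^j,\qquad
  \omega_j=\frac{\eps\Lambda}{(1+\eps\Lambda)^{j+1}}\le\eps\Lambda,\qquad
  \sum_{j=0}^\infty\omega_j=1 .
\end{equation}
Thus $G$ has a symmetric nonnegative kernel, and $\|y\|_G^2=(y,Gy)$ defines a
Hilbert norm on $X$ with $\|y\|_G^2\le\Lambda^{-1}\|y\|_2^2$. Let $z(y)$ be the
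projection of $y\in X$, in this norm, onto the closed convex set
$\{z\in X:Gz\le b\mbox{ in }\dom\}$. Put
$$
  \mu(y)=y-z(y),\qquad J(y)=\tfrac12\|\mu(y)\|_G^2 .
$$
The maps $z$ and $\mu$ are Lipschitz continuous.

\begin{lemma}[Decomposition]\label{lem.obst}
For $y,\xi\in X$, we have $J(y)\le\frac12\|y\|_G^2$ and
\begin{equation}\label{3.J}
  J(y+\xi)\le J(y)+(G\mu(y),\xi)+\tfrac12\|\xi\|_G^2 .
\end{equation}
If $y\ge0$, then $0\le\mu(y)\le y$ and $b\|\mu(y)\|_1\le\|y\|_G^2$.
\end{lemma}

\begin{proof}
The first two inequalities follow by using $0$ and $z(y)$, respectively, as
competitors. Write $z=z(y)$, $\mu=\mu(y)$. The variational inequality for the
projection reads $(\mu,w-Gz)\le0$ for all $w\in X$ with $w\le b$. Hence
$\mu\ge0$, and $Gz=b$ on $\{\mu>0\}$. On a cell where $\mu>0$, the function $Gz$
attains its maximum, so $LGz\le0$ and $z=\Lambda Gz-LGz>0$ there. On all other
cells, $z=y$. If $y\ge0$, this gives $0\le\mu,z\le y$, and therefore
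$b\|\mu\|_1=(\mu,Gz)\le(y,Gy)$.
\end{proof}

\begin{lemma}[Trace inequality]\label{lem.trace}
If $z\in X$, $z\ge0$, and $Gz\le b$, then
$$
  (z,g^2)\le b\big(\Lambda\|g\|_2^2+\En(g)\big)\quad\mbox{for all }g\in X .
$$
\end{lemma}

\begin{proof}
The inequality $2g(x)g(y)\le g(x)^2+g(y)^2$ and the properties of the kernel of
$G$ give $\|zg\|_G^2\le(zg^2,Gz)\le b(z,g^2)$. By the Cauchy--Schwarz
inequality,
$$
  (z,g^2)^2=(zg,g)^2\le\|zg\|_G^2\,(g,G^{-1}g)
  \le b(z,g^2)\big(\Lambda\|g\|_2^2+\En(g)\big).\qedhere
$$
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Existence of approximate solutions}\label{sec.approx}

Set $F_i^\eps(u)=F_i(u)+\eps u_i$. Let $\sigma_i^{\eps,k}(u)=P\sigma_i^k(u)$ for
$k\le1/\eps$ and $\sigma_i^{\eps,k}=0$ otherwise. We solve the
finite-dimensional system
\begin{equation}\label{4.sde}
  \mathrm{d}u_i^\eps=LF_i^\eps(u^\eps)\dd t
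  +\sum_k\sigma_i^{\eps,k}(u^\eps)\dd W^k\quad\mbox{in }X,
\end{equation}
where $u^\eps(0)$ has the law of $1_{\{\|u^0\|_2\le1/\eps\}}Pu^0$.

\begin{proposition}[Approximate solutions]\label{prop.approx}
System \eqref{4.sde} has a global nonnegative solution on some filtered
probability space. The mass $\|u^\eps(t)\|_1$ is a local martingale.
\end{proposition}

\begin{proof}
Extend the coefficients continuously to $X^n$ by evaluating them at the
componentwise positive part $u^+$. A stochastic differential equation with
continuous coefficients and compactly supported initial law has a weak solution
up to an explosion time \cite[Chapter IV, Theorem 2.3]{IkWa89}. On a cell where
$u_i\le0$, the noise vanishes by (A4), and the drift equals
$\eps^{-1}KF_i^\eps(u^+)\ge0$. It\^o's formula for $((-u_i)^+)^3$ on each cell
shows that this quantity stays zero. So the solution is nonnegative. As
$(Lf,1)=0$, the mass is a nonnegative local martingale, and it is a.s.\ bounded
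up to the explosion time. Since $\|\cdot\|_1$ is a norm on $X^n$, no explosion
occurs.
\end{proof}

Next, we describe the entropy structure. With small constants
$c_0,\gamma\in(0,1)$, let
$$
  \delta=c_0\min\{1,a_*+\eps\},\qquad v_i=u_i+\delta,
$$
and define the nonnegative convex function $h(u)=\sum_ih_i(u_i)$ by
$$
  h_i(u_i)=\pi_i(v_i\log v_i-v_i+1)\ \mbox{ in case (a)},\qquad
  h_i(u_i)=\pi_i\frac{1+v_i-v_i^\gamma}{\gamma(1-\gamma)}\ \mbox{ in case (b)} .
$$
The second choice is a variant of the logarithmic entropy of \cite{CJW}. Let
$\mathcal{G}$ be the following finite list of functions of $u$:
\begin{itemize}
\item $\sqrt{1+u_i}$ for every $i$;
\item in case (a), $u_i$ for every $i$ with $a_{ii}>0$;
\item in case (a), $\sqrt{v_iv_j}$ for all $i,j$ with $a_{ij}>0$ and
$a_{ii}a_{jj}=0$.
\end{itemize}

\begin{lemma}[Entropy structure]\label{lem.ent}
One can choose $c_0$, $\gamma$, and $c>0$ independently of $\eps$ such that, for
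all $u,\bar u\in[0,\infty)^n$,
$$
  (h'(u)-h'(\bar u))\cdot(F^\eps(u)-F^\eps(\bar u))
  \ge c\sum_{g\in\mathcal{G}}|g(u)-g(\bar u)|^2 .
$$
\end{lemma}

The proof is given in Appendix \ref{sec.app}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm.main}}\label{sec.proof}

In Sections \ref{sec.est} and \ref{sec.tight}, we abbreviate $u=u^\eps$,
$F_i=F_i^\eps(u^\eps)$, and $\sigma_i=\sigma_i^\eps(u^\eps)$, except when an
argument is displayed. Constants never depend on $\eps$.

\subsection{Uniform estimates}\label{sec.est}

Let $D=\sum_i(F_i,u_i)$. Since $a_{i0}+a_{ii}>0$ and $u_i\le u_i^2/N+N$, we have
for all $N\ge1$,
\begin{equation}\label{5.D}
  \|u\|_2^2+\|\sigma\|_2^2\le C_1(1+D),\qquad
  \|F\|_1\le\frac DN+CN(1+\|u\|_1).
\end{equation}
Let $\tau\ge\eps$ be dyadic, $r\in\{0,\eps,2\eps,\ldots\}$, and $B=K_rB_\tau$.
By It\^o's formula and \eqref{3.B},
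\begin{equation}\label{5.ito}
  \frac12(u_i,Bu_i)\Big|_0^t+\int_0^t(F_i,K_ru_i-K_{r+\tau}u_i)\dd s
  \le\frac\tau2\int_0^t\|\sigma_i\|_2^2\dd s+M(t),
\end{equation}
where $M$ is a continuous local martingale with $M(0)=0$ and
$\mathrm{d}\langle M\rangle\le\|Bu_i\|_2^2\|\sigma_i\|_2^2\dd t$.
Fix a dyadic $\tau_0\le1/(2C_1)$, let $\eps\le\tau_0$ from now on, and set
$$
  \Gamma^\eps(t)=\|u(0)\|_2^2+\sup_{s\le t}\bigg(\|u(s)\|_1
  +\sum_i(u_i(s),B_{\tau_0}u_i(s))\bigg)+\int_0^tD\dd s .
$$

\begin{lemma}[Duality estimate]\label{lem.dual}
We have $\sup_\eps\Prob(\Gamma^\eps(T)\ge R)\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $\vartheta_R=\inf\{t:\|u(0)\|_2+\|u(t)\|_1\ge R\}$. The maximal inequality
for the nonnegative local martingale $\|u\|_1$ and (A2) imply that
$\sup_\eps\Prob(\vartheta_R\le T)\to0$ as $R\to\infty$. On $\{\vartheta_R>0\}$
and for $t\le T\wedge\vartheta_R$, estimates \eqref{3.ultra} and \eqref{5.D}
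give
$$
  \sum_i(F_i,K_{\tau_0}u_i)\le CR\|F\|_1\le\frac D4+C_R,\qquad
  \frac{\tau_0}2\|\sigma\|_2^2\le\frac{1+D}4 .
$$
Summing \eqref{5.ito} over $i$, with $r=0$ and $\tau=\tau_0$, we obtain
$$
  Y(t):=\frac12\sum_i(u_i(t),B_{\tau_0}u_i(t))+\frac12\int_0^tD\dd s
  \le C_R+\widetilde M(t)
$$
with a local martingale $\widetilde M$ starting at zero. The stopped right-hand
side is a nonnegative local martingale. Hence
$\Prob(\vartheta_R>T,\ \sup_{t\le T}Y>a)\le C_R/a$ for all $a>0$, and the claim
follows.
\end{proof}

We localize with $T_R=T\wedge\inf\{t:\Gamma^\eps(t)\ge R\}$. Inequalities stopped
at $T_R$ are always multiplied by the indicator of
$\{T_R>0\}\in\mathcal{F}_0$. On this event, $\Gamma^\eps(T_R)\le R$, and
\eqref{5.D} gives
\begin{equation}\label{5.loc}
  \int_0^{T_R}\big(\|u\|_2^2+\|\sigma\|_2^2+\|F\|_1\big)\dd t\le C_R .
\end{equation}
For fixed $\eps$, the process $u$ is bounded on $[0,T_R]$. The stopped
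stochastic integrals below are therefore martingales.

\begin{lemma}[Localized estimates]\label{lem.loc}
For all $r\in\{0,\eps,2\eps,\ldots\}$ and dyadic $\tau\in[\eps,\tau_0]$,
\begin{align}
  \E\int_0^{T_R}(F_i,K_ru_i)\dd t&\le C_R,\label{5.Kr}\\
  \E\bigg(\int_0^{T_R}(F_i,u_i-K_\tau u_i)\dd t\bigg)^+&\le C_R\sqrt\tau,
  \label{5.high}\\
  \E\int_0^{T_R}\sum_{g\in\mathcal{G}}\En(g(u))\dd t&\le C_R,\label{5.ent}
\end{align}
where $C_R$ is independent of $r$ and $\tau$.
\end{lemma}

\begin{proof}
For \eqref{5.Kr}, take the expectation in \eqref{5.ito} with $\tau=\tau_0$, and
use $(F_i,K_{r+\tau_0}u_i)\le CR\|F\|_1$ and \eqref{5.loc}.

For \eqref{5.high}, take $r=0$ in \eqref{5.ito}. The initial term and the It\^o
correction are at most $C_R\tau$. Moreover,
$\|B_\tau u_i\|_2^2\le\tau(u_i,B_{\tau_0}u_i)\le\tau R$, so that
$\E|M(T_R)|\le C_R\sqrt\tau$.

For \eqref{5.ent}, apply It\^o's formula to $\int_\dom h(u)\dd x$. This
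functional is nonnegative and initially at most $C(1+\|u(0)\|_2^2)$. By
\eqref{3.form} and Lemma \ref{lem.ent},
$$
  \sum_i(h_i'(u_i),LF_i)\le-c\sum_{g\in\mathcal{G}}\En(g(u)).
$$
Since $h_i''(u_i)$ is constant on cells, Jensen's inequality bounds the It\^o
correction by
$$
  \frac12\sum_i\int_\dom h_i''(u_i)|\sigma_i(u)|^2\dd x\le C(1+\|u\|_2^2).
$$
If $a_*>0$, the last inequality holds because $\delta$ is bounded away from
zero, so $h_i''$ is bounded. If $a_*=0$, it follows from
$h_i''(u_i)\le C(1+u_i^{-\beta})$, (A4), and (A5). We conclude by
\eqref{5.loc}.
\end{proof}

The next estimate is the core of the proof. With the notation of Section
\ref{sec.obst}, fix $i$ and define
$$
  z^\eps_\tau=K_\tau z(K_\tau u_i).
$$
This function also depends on $\Lambda$ and $b$. By Lemma \ref{lem.obst} and the
commutation of $G$ and $K$,
\begin{equation}\label{5.z}
  0\le z_\tau^\eps\le K_{2\tau}u_i,\qquad Gz_\tau^\eps\le b .
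\end{equation}

\begin{proposition}[Reduction to bounded potentials]\label{prop.key}
For all $R,\theta>0$, there are $\Lambda,b,\eps_0>0$ such that, for all dyadic
$\tau\le\tau_0/2$ and $\eps\le\min\{\tau,\eps_0\}$,
$$
  \E\bigg(\int_0^{T_R}(F_i,u_i-z_\tau^\eps)\dd t\bigg)^+
  \le\theta+C_R\sqrt\tau .
$$
\end{proposition}

\begin{proof}
Set $y=K_\tau u_i$ and $\mu=\mu(y)$. Then
$u_i-z_\tau^\eps=(u_i-K_{2\tau}u_i)+K_\tau\mu$ with $K_\tau\mu\ge0$. In view of
\eqref{5.high}, it suffices to achieve
$\E\int_0^{T_R}(F_i,K_\tau\mu)\dd t\le\theta$.

Apply \eqref{3.J} to the increments of the continuous semimartingale $y$ along
time partitions whose mesh tends to zero. As $G\mu$ is continuous and adapted,
we obtain in the limit
$$
  J(y(t))\le J(y(0))+\int_0^t(G\mu,\mathrm{d}y)
  +\frac12\int_0^t\sum_k\|K_\tau\sigma_i^k\|_G^2\dd s .
$$
The drift of $y$ is $LK_\tau F_i$, and $GL=\Lambda G-I$. Using $J\ge0$,
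$\|\cdot\|_G^2\le\Lambda^{-1}\|\cdot\|_2^2$, and \eqref{5.loc}, we infer that
\begin{equation}\label{5.mu}
  \E\int_0^{T_R}(F_i,K_\tau\mu)\dd t\le\frac{C_R}\Lambda
  +\E\int_0^{T_R}(F_i,K_\tau\Lambda G\mu)\dd t .
\end{equation}

Let $\Lambda\ge1/\tau_0$. Then $G\le B_{\tau_0}$ by \eqref{3.B}, and Lemma
\ref{lem.obst} gives $\|\mu\|_1\le R/b$ on $[0,T_R]$. Choose a dyadic $r\ge\eps$
and split the series \eqref{3.G} at $j=r/\eps$. We use $\mu\le K_\tau u_i$ in the
first part and \eqref{3.ultra} in the second:
$$
  (F_i,K_\tau\Lambda G\mu)
  \le\eps\Lambda\sum_{0\le j<r/\eps}(F_i,K_{2\tau+j\eps}u_i)
  +C_r\frac Rb\|F_i\|_1 .
$$
By \eqref{5.Kr} and \eqref{5.loc}, the right-hand side of \eqref{5.mu} is at
most
$$
  C_R\bigg(\frac1\Lambda+\Lambda r+\frac{C_r}b\bigg).
$$
This is below $\theta$ if we choose first $\Lambda$ large, then $r=\eps_0$
small, and finally $b$ large. None of these choices depends on $\tau$.
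\end{proof}

\subsection{Tightness of the laws of $(u^\eps)$}\label{sec.tight}

By Lemma \ref{lem.dual} and \eqref{5.ent}, the random variables
$$
  \Xi^\eps=\Gamma^\eps(T)+\int_0^T\sum_{g\in\mathcal{G}}\En(g(u^\eps))\dd t
$$
are bounded in probability.

\begin{lemma}\label{lem.tight}
The laws of $(u^\eps)$ are tight in $L^1(Q_T;\R^n)$.
\end{lemma}

\begin{proof}
We work on $\{\Xi^\eps<R\}$, where $T_R=T$. Let $g=\sqrt{1+u_i}$, so that
$u_i(x)-u_i(y)=(g(x)-g(y))(g(x)+g(y))$. Apply the Cauchy--Schwarz inequality
with the kernel of $K_\tau$ as a weight. Since $I-K_\tau\le-\tau L$ by
\eqref{3.B},
$$
  \|u_i-K_\tau u_i\|_1\le2\|g\|_2\big(2(g,g-K_\tau g)\big)^{1/2}
  \le C_R\sqrt{\tau\En(g)} .
$$
Hence $\|u_i-K_\tau u_i\|_{L^1(Q_T)}\le C_R\sqrt\tau$. By \eqref{3.P},
\eqref{3.KS}, and the smoothing property of $S_t$,
$$
  \bigg\|K_\tau u_i-\sum_{l\le N}e^{-\lambda_l\tau}(u_i,\eta_l)\eta_l\bigg\|_1
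  \le C_{R,\tau}\big(\eps+e^{-\lambda_N\tau/2}\big).
$$
The stopped coefficient $(u_i(t\wedge T_R),\eta_l)$ is the sum of its initial
value, the integral of $(F_i,LP\eta_l)$, and a martingale. By \eqref{3.cons} and
\eqref{5.loc}, the total variation of the integral and the quadratic variation
of the martingale are at most $C_{R,l}$. If we freeze this coefficient at the
left endpoints of a uniform time grid of size $\rho\le1$, the expected error in
$L^1(0,T)$ is therefore at most $C_{R,l}\sqrt\rho$. The frozen values are
bounded by $R\|\eta_l\|_\infty$ on $\{\Xi^\eps<R\}$.

Given $a>0$, choose successively $R$, $\tau$, $N$, and $\rho$. We obtain a
bounded subset of a finite-dimensional subspace of $L^1(Q_T;\R^n)$ such that,
for all small $\eps$, $u^\eps$ lies within distance $a$ of it with probability
at least $1-a$. The finitely many remaining laws are individually tight. In a
separable Banach space, this implies tightness.
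\end{proof}

\subsection{Convergence of $(u^\eps)$}

The laws of $(u^\eps,u^\eps(0),W,\Xi^\eps)$ are tight in the Polish space
$$
  L^1(Q_T;\R^n)\times L^2(\dom;\R^n)\times C^0([0,T];U_0)\times\R .
$$
By the theorems of Prokhorov and Skorokhod, a subsequence has copies
$(u^\eps,u^\eps(0),W^\eps,\Xi^\eps)$, defined on one probability space, that
converge a.s.\ to some $(u,u(0),W,\Xi)$. From now on, $u$ denotes this limit.
The law of $u(0)$ is that of $u^0$.

Since $C^0([0,T];X^n)$ is a Borel subset of $L^1(Q_T;\R^n)$, the copies $u^\eps$
have continuous paths in $X^n$. All estimates above concern Borel functions of
these paths and remain valid. Moreover, $W^\eps$ is a Wiener process for the
filtration generated by $(u^\eps,W^\eps)$, and \eqref{4.sde} holds with
$W^\eps$. Indeed, the first property depends only on the joint law. So does the
second, because the stochastic integrals are limits in probability of Riemann
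sums.

We write $F_i^\eps=F_i^\eps(u^\eps)$ and $F_i=F_i(u)$. The functions in
$\mathcal{G}$ are evaluated at $u$ with $\delta=c_0\min\{1,a_*\}$.

\begin{lemma}[Properties of the limit]\label{lem.limit}
Almost surely, $u\ge0$ has the regularity stated in Theorem \ref{thm.main},
$g(u)\in L^2(0,T;H^1(\dom))$ for all $g\in\mathcal{G}$, and
$$
  F_i^\eps\to F_i\quad\mbox{in }L^1(Q_T),\qquad F_i\in L^1(0,T;W^{1,1}(\dom)).
$$
\end{lemma}

\begin{proof}
Fix a sample for which the convergence holds; then $\sup_\eps\Xi^\eps<\infty$.
Fatou's lemma gives $u_i\in L^\infty(0,T;L^1(\dom))$ and $u_iF_i\in L^1(Q_T)$.
In particular, $u_i\in L^2(Q_T)$, and $u_i\in L^3(Q_T)$ if $a_{ii}>0$. The bound
$F_i^\eps\le u_i^\eps F_i^\eps/N+N(p_i(u^\eps)+\eps)$, valid for all $N>0$,
shows that $(F_i^\eps)$ is uniformly integrable. It converges in measure, hence
in $L^1(Q_T)$.

Each $g(u^\eps)$ is bounded in $L^2(Q_T)$ and converges in measure, hence
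weakly, to $g(u)$. Keeping finitely many terms in \eqref{3.spec}, we obtain
$$
  \sum_{l\le N}\lambda_l\int_0^T(g(u),\eta_l)^2\dd t
  \le\liminf_{\eps\to0}\int_0^T\En(g(u^\eps))\dd t\le\Xi
$$
for every $N$. Thus $g(u)\in L^2(0,T;H^1(\dom))$.

The identity $\na u_i=2\sqrt{1+u_i}\,\na\sqrt{1+u_i}$ yields
$u_i\in L^2(0,T;W^{1,1}(\dom))$, and also $\na u_i\in L^{3/2}(Q_T)$ if
$a_{ii}>0$. It remains to treat the products $u_iu_j$ with $a_{ij}>0$. If
$a_{ii}a_{jj}>0$, they belong to $L^1(0,T;W^{1,1}(\dom))$ by the product rule
and H\"older's inequality. Otherwise we are in case (a), and
$u_iu_j=v_iv_j-\delta(u_i+u_j)-\delta^2$, where $v_iv_j$ is the square of a
function in $L^2(0,T;H^1(\dom))$.
\end{proof}

\begin{proposition}[Strong convergence]\label{prop.strong}
Along a further subsequence, $u^\eps\to u$ in $L^2(Q_T;\R^n)$ almost surely.
\end{proposition}

\begin{proof}
If $a_{ii}>0$, then $(u_i^\eps)$ is a.s.\ bounded in $L^3(Q_T)$, and the claim
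for this component follows by interpolation. Let $a_{ii}=0$, so that $a_{i0}>0$
and (A3a) holds. Set
$$
  I^\eps=\int_0^T(F_i^\eps,u_i^\eps)\dd t,\qquad I=\int_0^T(F_i,u_i)\dd t,\qquad
  Z_\tau^\eps=\int_0^T(F_i^\eps,z_\tau^\eps)\dd t .
$$

\emph{Step 1: a pathwise bound.} We claim that, for fixed $\Lambda$ and $b$,
\begin{equation}\label{5.Z}
  \limsup_{\tau\to0}\,\limsup_{\eps\to0}Z_\tau^\eps\le I\quad\mbox{a.s.}
\end{equation}
By Lemma \ref{lem.limit}, the function
$$
  q=\bigg(a_{i0}(1+u_i)+\sum_ja_{ij}v_iv_j\bigg)^{1/2}
$$
belongs to $L^2(0,T;H^1(\dom))$, being the Euclidean norm of a vector of such
functions. Since $F_i\le q^2$, we have for $N>0$,
$$
  F_i\le f_N+4\psi_N^2,\qquad\mbox{where }f_N=F_i1_{\{q\le2N\}},\quad
  \psi_N=(q-N)^+ .
$$
For fixed $\tau$, the sequence $(z_\tau^\eps)$ is bounded in $L^\infty(Q_T)$, by
\eqref{3.ultra} and \eqref{5.z}. Furthermore, $F_i^\eps\to F_i$ and
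$(P\psi_N)^2\to\psi_N^2$ in $L^1(Q_T)$. Consequently,
$$
  \limsup_{\eps\to0}Z_\tau^\eps\le\limsup_{\eps\to0}\int_0^T
  \big((f_N,K_{2\tau}u_i^\eps)+4(z_\tau^\eps,(P\psi_N)^2)\big)\dd t .
$$
The function $f_N$ is bounded, and $K_{2\tau}u_i^\eps\to S_{2\tau}u_i$ in
$L^1(Q_T)$ by \eqref{3.KS}. We estimate the second term by \eqref{5.z}, Lemma
\ref{lem.trace}, and \eqref{3.EP}:
$$
  \limsup_{\eps\to0}Z_\tau^\eps\le\int_0^T(f_N,S_{2\tau}u_i)\dd t
  +4b(\Lambda+4)\|\psi_N\|_{L^2(0,T;H^1(\dom))}^2 .
$$
As $\tau\to0$, the integral tends to $\int_0^T(f_N,u_i)\dd t\le I$. The last
term does not depend on $\tau$ and tends to zero as $N\to\infty$. This proves
\eqref{5.Z}.

\emph{Step 2: conclusion.} Let $a,R,\theta>0$, and take $\Lambda,b$ from
Proposition \ref{prop.key}. For small $\tau$ and $\eps$, Markov's inequality
gives
$$
  \Prob(I^\eps>I+2a)\le\Prob(\Gamma^\eps(T)\ge R)
  +\frac{\theta+C_R\sqrt\tau}a+\Prob(Z_\tau^\eps\ge I+a).
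$$
Let $\eps\to0$ and then $\tau\to0$. The last probability tends to zero by
\eqref{5.Z} and Fatou's lemma. Letting $\theta\to0$ and $R\to\infty$, we see
that $(I^\eps-I)^+\to0$ in probability, hence a.s.\ along a subsequence. The
nonnegative functions $u_i^\eps F_i^\eps$ converge in measure to $u_iF_i$, so
Scheff\'e's lemma gives convergence in $L^1(Q_T)$. Since
$a_{i0}(u_i^\eps)^2\le u_i^\eps F_i^\eps$, the squares $(u_i^\eps)^2$ are
uniformly integrable, and Vitali's theorem finishes the proof.
\end{proof}

\subsection{Identification of the limit}

Let $(\mathcal{F}_t)$ be the usual augmentation of the filtration generated by
$u(0)$, $W(t)$, and $\int_0^tu\dd s$. For the approximations, the increments of
$W^\eps$ after time $t$ are independent of the corresponding variables up to
time $t$. Independence is preserved under a.s.\ convergence, so $W$ is an
$(\mathcal{F}_t)$-Wiener process. The backward time averages of $u$ are
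continuous and adapted, and they converge to $u$ in $L^2(\dom)$ for a.e.\
$(t,\omega)$. Hence $u$ has a predictable representative.

By Proposition \ref{prop.strong}, the continuity and linear growth of $\sigma$,
and the strong convergence $P\to I$,
$$
  \sigma_i^\eps(u^\eps)\to\sigma_i(u)\quad\mbox{in }
  L^2(0,T;L^2(\dom;\ell^2))\ \mbox{ a.s.}
$$
We now use \cite[Lemma 2.1]{DGT11}. It states that if cylindrical Wiener
processes converge in probability in $C^0([0,T];U_0)$, and integrands,
predictable for the respective filtrations, converge in probability in
$L^2(0,T;L^2(\dom;\ell^2))$, then the stochastic integrals converge in
probability in $L^2(0,T;L^2(\dom))$. Thus the stochastic integrals in
\eqref{4.sde} converge to $M_i(t)=\sum_k\int_0^t\sigma_i^k(u)\dd W^k$.

Test \eqref{4.sde} with $\eta_l$, and pass to the limit using \eqref{3.cons} and
Lemma \ref{lem.limit}. Almost surely, for a.e.\ $t$ and all $l$,
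$$
  (f,\eta_l)=-\lambda_l(\Phi,\eta_l),\qquad\mbox{where }
  f=u_i(t)-u_i(0)-M_i(t),\quad\Phi=\int_0^tF_i\dd s .
$$
Here $f\in L^2(\dom)$, so $\sum_l\lambda_l^2(\Phi,\eta_l)^2<\infty$. Since an
integrable function is determined by its coefficients, $\Phi$ lies in the domain
of $\Delta$ and $\Delta\Phi=f$. Therefore,
$$
  (f,\phi)=-\int_\dom\na\Phi\cdot\na\phi\dd x
  =-\int_0^t\int_\dom\na F_i\cdot\na\phi\dd x\dd s
  \quad\mbox{for all }\phi\in H^m(\dom),
$$
where we used $F_i\in L^1(0,T;W^{1,1}(\dom))$. This is \eqref{2.weak} for a.e.\
$t$. The right-hand side of \eqref{2.weak} defines a continuous adapted process
in $H^m(\dom)'$. Taking it as the representative of $u_i$ completes the proof of
Theorem \ref{thm.main}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Discussion of the noise terms}\label{sec.noise}

The following lemma, together with Theorem \ref{thm.main}, proves Corollary
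\ref{cor.lip}.

\begin{lemma}\label{lem.noise}
Let $\sigma$ be Lipschitz continuous on $L^2_+$ with constant $C_\sigma$.
\begin{itemize}
\item[(i)] If $\sigma_i(u)=0$ a.e.\ on $\{u_i=0\}$ for all $u\in L^2_+$, then
$|\sigma_i(u)|\le C_\sigma u_i$ a.e. In particular, {\rm(A4)} and {\rm(A5)}
hold.
\item[(ii)] The second inequality in Assumption {\rm(A5)} of \cite{BHJ} implies
the hypothesis of {\rm(i)}.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For measurable $E\subset\dom$, let $\bar u$ be obtained from $u$ by setting
$u_i$ to zero on $E$. Then
$$
  \int_E|\sigma_i(u)|^2\dd x=\int_E|\sigma_i(u)-\sigma_i(\bar u)|^2\dd x
  \le C_\sigma^2\int_Eu_i^2\dd x .
$$
As $E$ is arbitrary, the pointwise bound follows.

(ii) For time-independent, bounded, positive $w$, the cited inequality gives
$$
  \sum_i\int_\dom\frac{|\sigma_i(w)|^2}{w_i}\dd x\le C(1+\|w\|_2^2).
$$
Apply this to $w_i=\min\{u_i,1/\rho\}+\rho$, which converges to $u_i$ in
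$L^2(\dom)$ as $\rho\to0$. It yields
$\int_{\{u_i=0\}}|\sigma_i(w)|^2\dd x\le C(u)\rho$, and we conclude by the
continuity of $\sigma$.
\end{proof}

For non-Lipschitz examples, let $\phi_i^k\in L^\infty(\dom)$ satisfy
$\sum_k\|\phi_i^k\|_\infty^2<\infty$, and let
$$
  \sigma_i^k(u)=s_i(u)\phi_i^k,
$$
where $s_i:[0,\infty)^n\to\R$ is continuous, grows at most linearly, and
vanishes for $u_i=0$. Then (A4) holds, and nothing more is needed if $a_*>0$.
This includes $s_i(u)=u_i^\alpha$ for all $0<\alpha\le1$, whereas the approach
of \cite[Section 7]{BHJ} does not admit $\alpha>1/2$ without self-diffusion. If
$a_*=0$ and (A3a) holds, then (A5) allows for $1/2\le\alpha\le1$. In both
situations, one may also take the demographic noise
$s_i(u)=(u_i(b_{i0}+\sum_jb_{ij}u_j))^{1/2}$ with $b_{ij}\ge0$, and one may
multiply any of these examples by a bounded continuous functional on $L^2_+$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

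\appendix

\section{Proofs of some lemmas}\label{sec.app}

\subsection{Proof of Lemma \ref{lem.part}}

Intersect $\dom$ with the cubes of a uniform grid. As the grid size tends to
zero, $P\to I$ strongly in $L^2(\dom)$. Since $H^1(\dom)$ embeds compactly into
$L^2(\dom)$, also $\rho:=\|I-P\|_{H^1\to L^2}\to0$. For fixed $\eps$, this gives
\eqref{3.P} on a fine enough grid.

Set $V=S_{\eps/2}PS_{\eps/2}$. Both $V$ and $S_\eps$ are contractions on
$L^2(\dom)$, and $\|V-S_\eps\|_{L^2\to L^2}\le\rho\|S_{\eps/2}\|_{L^2\to H^1}$.
For $1\le j\le1/\eps$, we have
$$
  (PS_\eps P)^j-PS_{j\eps}P=PS_{\eps/2}\big(V^{j-1}-S_\eps^{j-1}\big)S_{\eps/2}P .
$$
The norm of this operator from $L^1(\dom)$ to $L^\infty(\dom)$ is at most
$$
  \eps^{-1}\rho\,\|S_{\eps/2}\|_{L^2\to L^\infty}\|S_{\eps/2}\|_{L^2\to H^1}
  \|S_{\eps/2}\|_{L^1\to L^2},
$$
which is below $\eps$ for small $\rho$.\qed

\subsection{Proof of Lemma \ref{lem.ent}}

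Let $A^\eps=A+\eps I$. It suffices to show that
\begin{equation}\label{a.point}
  \xi\cdot h''(u)A^\eps(u)\xi\ge c\sum_{g\in\mathcal{G}}|g'(u)\cdot\xi|^2
  \quad\mbox{for }u\in[0,\infty)^n,\ \xi\in\R^n .
\end{equation}
Indeed, define a $C^1$ path $\zeta$ from $\bar u$ to $u$ in $[0,\infty)^n$ by
$h_i'(\zeta_i(s))=(1-s)h_i'(\bar u_i)+sh_i'(u_i)$. Then
$h''(\zeta)\zeta'=h'(u)-h'(\bar u)$, and hence
$$
  (h'(u)-h'(\bar u))\cdot(F^\eps(u)-F^\eps(\bar u))
  =\int_0^1\zeta'\cdot h''(\zeta)A^\eps(\zeta)\zeta'\dd s .
$$
The lemma follows from \eqref{a.point} and Jensen's inequality. To prove
\eqref{a.point}, we use $\delta\le\min\{1,v_i,c_0(a_{i0}+\eps)\}$ and
$$
  (A^\eps(u)\xi)_i=(a_{i0}+\eps)\xi_i+\sum_ja_{ij}(u_j\xi_i+u_i\xi_j).
$$

\emph{Case} (a). The inequality in (A3a) passes to every subset of species: set
$\xi_l=0$ and let $v_l\to0$ for the remaining indices $l$. Suppose that
$a_{ii}=0$ and $j\neq i$. Restrict to $\{i,j\}$, take $(v_i,v_j)=(1,t)$ and
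$(\xi_i,\xi_j)=(x,ty)$, divide by $t$, and let $t\to0$. This gives
$(x+y)(\pi_ia_{ij}x+\pi_ja_{ji}y)\ge0$ for all $x,y\in\R$, whence
$\pi_ia_{ij}=\pi_ja_{ji}$.

Let $\mathcal{P}$ be the set of pairs $i<j$ with $a_{ii}a_{jj}=0$, and set
$Y_{ij}=v_j\xi_i+v_i\xi_j$. We use the symmetry just proved for the pairs in
$\mathcal{P}$, and (A3a) for the subset of species with self-diffusion:
\begin{equation}\label{a.Q}
  \mathcal{Q}(v,\xi)\ge\kappa\sum_ia_{ii}\xi_i^2
  +\sum_{\mathcal{P}}\pi_ia_{ij}\frac{Y_{ij}^2}{v_iv_j}.
\end{equation}
Since $h_i''=\pi_i/v_i$ and $u_i=v_i-\delta$,
$$
  \xi\cdot h''A^\eps\xi=\sum_i\pi_i(a_{i0}+\eps)\frac{\xi_i^2}{v_i}
  +\mathcal{Q}(v,\xi)-\delta\sum_{i,j}\pi_ia_{ij}\frac{\xi_i(\xi_i+\xi_j)}{v_i}.
$$
We estimate the last sum. If $a_{ii}a_{jj}>0$, then for every $\theta>0$,
$$
  \delta\frac{|\xi_i(\xi_i+\xi_j)|}{v_i}
  \le\theta\xi_j^2+C_\theta\delta\frac{\xi_i^2}{v_i}.
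$$
The two terms belonging to a pair in $\mathcal{P}$ add up to $\pi_ia_{ij}$ times
$$
  \delta\frac{(\xi_i+\xi_j)Y_{ij}}{v_iv_j}
  \le\frac{Y_{ij}^2}{2v_iv_j}
  +\delta\bigg(\frac{\xi_i^2}{v_i}+\frac{\xi_j^2}{v_j}\bigg).
$$
Choosing first $\theta$ and then $c_0$ small, we deduce from \eqref{a.Q} that
$$
  \xi\cdot h''A^\eps\xi\ge\frac12\sum_i\bigg(\frac{\pi_ia_{i0}}{v_i}
  +\kappa a_{ii}\bigg)\xi_i^2
  +\frac12\sum_{\mathcal{P}}\pi_ia_{ij}\frac{Y_{ij}^2}{v_iv_j}.
$$
The derivative of $\sqrt{v_iv_j}$ in the direction $\xi$ is
$Y_{ij}/(2\sqrt{v_iv_j})$. Furthermore, $a_{i0}+a_{ii}>0$ and
$(1+u_i)^{-1}\le\min\{1,v_i^{-1}\}$. This proves \eqref{a.point}.

\emph{Case} (b). Here $h_i''=\pi_iv_i^{\gamma-2}$. Choose $c_0$ with
$2c_0\sum_ja_{ij}\le1$ for all $i$. In the coefficient of $\xi_i^2$, we may then
replace every $u_j$ by $v_j$, at the cost of the linear diffusion term. With
$y_i=v_i^{(\gamma-1)/2}|\xi_i|$ and $r_{ij}=v_i/v_j$, this gives
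$$
  \xi\cdot h''A^\eps\xi\ge2\sum_i\pi_ia_{ii}y_i^2+\sum_{i\neq j}\pi_ia_{ij}
  \big(r_{ij}^{-1}y_i^2-r_{ij}^{(\gamma-1)/2}y_iy_j\big).
$$
For $r>0$, completing the square and using $(\gamma r)^\gamma\le1+\gamma r$, we
find that
$$
  (\gamma+r^{-1})y_i^2-r^{(\gamma-1)/2}y_iy_j
  \ge-\frac{r^\gamma}{4(1+\gamma r)}y_j^2\ge-\frac{\gamma^{-\gamma}}4y_j^2 .
$$
Therefore,
$$
  \xi\cdot h''A^\eps\xi\ge\sum_i\bigg(2\pi_ia_{ii}
  -\gamma\pi_i\sum_{j\neq i}a_{ij}
  -\frac{\gamma^{-\gamma}}4\sum_{j\neq i}\pi_ja_{ji}\bigg)y_i^2 .
$$
By (A3b), all brackets are positive for small $\gamma$. Since
$y_i^2\ge\xi_i^2/(1+u_i)$, inequality \eqref{a.point} follows.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
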